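\documentclass[reqno]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\numberwithin{equation}{section}

\newcommand{\pd}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\Rset}{\mathbb{R}}
\newcommand{\Cset}{\mathbb{C}}
\newcommand{\Dset}{\mathbb{D}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}

\begin{document}

\title{Convergent heat kernel expansions and the locus conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

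\begin{abstract}
We study the problem of describing the potentials $u$ for which the small-time (Hadamard, or Schwinger--DeWitt) expansion of the heat kernel of $\Delta+u$ converges. For meromorphic potentials in any number of variables, we prove that Hadamard's coefficients grow factorially unless every non-characteristic component of the polar set is a hyperplane on which $u$ satisfies the locus conditions. We then solve the problem for two classes of potentials without characteristic poles. A real rational potential has a convergent expansion if and only if it satisfies the locus conditions and its polynomial part has degree at most two. In particular, the expansion diverges for every real polynomial of degree at least three. A meromorphic potential on a complex torus has a convergent expansion if and only if it satisfies the locus conditions, and the series is then entire in time. Among real rational and elliptic pair interactions of three or more particles, convergence characterizes the Calogero--Moser systems with integer coupling.
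\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{se1}

Much of what is known about Schr\"odinger operators $\cL=\Delta+u(x)$ at high energy comes from the small-time expansion of the heat kernel
\begin{equation}\label{1.1}
\frac{e^{-(x-y)^2/4t}}{(4\pi t)^{n/2}}\,A(x,y,t),\qquad A(x,y,t)=1+\sum_{k=1}^{\infty}H_k(x,y)t^k,
\end{equation}
see \cite{Hadamard,MP}. In physics it is called the Schwinger--DeWitt expansion. When the data are analytic, Hadamard's coefficients $H_k$ are bounded by $C^kk!$, and one expects this bound to be attained in general. The series is therefore usually treated as an asymptotic one, or summed by Borel's method \cite{Harge,LLT}.

Sometimes, however, the series converges. Mehler's formula shows that this happens for the harmonic oscillator, and there are also potentials for which the series terminates. On the line, these are the rational solutions of the Korteweg--de Vries hierarchy vanishing at infinity, see \cite{I07}, whose poles are constrained by the locus equations of Airault, McKean and Moser \cite{AMM,DG}. In several variables, termination is tied to Huygens' principle. Berest and Veselov \cite{BV} showed that it forces the poles to lie on hyperplanes. Chalykh, Feigin and Veselov \cite{CFV} proved that the terminating expansions with rational coefficients correspond exactly to the configurations of hyperplanes which satisfy a multidimensional form of the locus equations.

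The question of convergence was taken up by Slobodenyuk \cite{S1,S2,S3,S4}. Working on the line, he found that the expansion diverges for non-quadratic potentials if the coupling constant is treated as an independent variable, but that cancellations can make it converge for special potentials and discrete values of the coupling. A typical example is $u=m(m+1)/\cosh^2x$ with integer $m$. This leaves the problem of describing the exceptional potentials. To the best of our knowledge, no such description has been available, even for rational functions of one variable. The difficulty is to exclude cancellations for a fixed potential. The methods used for terminating series do not apply, since they rely on the finiteness of the sum. A related one-dimensional result is due to Domrin \cite{Domrin}, who connected Gevrey bounds on formal scattering data with the meromorphic continuation of the potential.

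Here we show that convergence is also governed by the locus conditions, in any number of variables. Let $u$ be meromorphic on $\Cset^n$. We prove that if the coefficients $H_k$ grow more slowly than factorially on some open set, then every non-characteristic component of the polar set is a hyperplane, the coupling constant on it has the form $m(m+1)$ with integer $m$, and the first odd Laurent coefficients of $u$ vanish (Theorem~\ref{th4.1}). Conversely, these conditions keep the order of the poles of $H_k$ bounded. For regular arrangements of hyperplanes, this gives convergence as soon as $u$ grows at most quadratically (Theorem~\ref{th3.2}). For real rational potentials, faster growth leads to divergence because the classical trajectories form caustics.

Together, these facts solve the convergence problem for real rational potentials and for potentials on complex tori, provided that they have no characteristic poles (Theorems~\ref{th5.1} and \ref{th5.2}). The operators that emerge are familiar from the theory of integrable systems. They are the locus operators of \cite{CFV} with an additional polynomial of degree at most two, cf.\ \cite{CO,Oblomkov}, and generalized Lam\'e operators, cf.\ \cite{CEO}. The assumption on the poles holds automatically on the line, for polynomials, and for pair interactions. It cannot be removed for complex potentials, and we do not know whether it can be removed for real ones. Potentials which are not meromorphic are not considered.

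The plan is the following. Section~\ref{se2} contains the definitions and two general estimates. In Section~\ref{se3} we bound Hadamard's coefficients under the locus conditions, and in Section~\ref{se4} we show that these conditions are necessary. The classification theorems are proved in Section~\ref{se5}. In Section~\ref{se6} we apply them to potentials on the line and to many-body problems.

\section{The heat kernel for a meromorphic potential}\label{se2}

For $x,y\in\Cset^n$ we write $(x,y)=\sum x_iy_i$ and $x^2=(x,x)$, while $|x|$ is the Hermitian norm. The letter $C$ stands for positive constants which may change from line to line. Let $u$ be a meromorphic function on $\Cset^n$ with polar set $\Sigma$. The series \eqref{1.1} solves the heat equation if and only if
\begin{equation}\label{2.1}
\cT A=0,\qquad\text{where}\quad \cT=t\pd_t+(x-y,\nabla_x)-t\cL_x.
\end{equation}
The unique solution with $H_0=1$ which is regular on the diagonal is given by
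\begin{equation}\label{2.2}
H_k(x,y)=\int_0^1\sigma^{k-1}(\cL_xH_{k-1})(y+\sigma(x-y),y)\,d\sigma.
\end{equation}
Thus the functions $H_k$ are holomorphic on the connected open set
$$\cU=\{(x,y)\in\Cset^{2n}:\text{the segment $[x,y]$ does not meet $\Sigma$}\}.$$
The construction commutes with complex Euclidean motions. Replacing $u(x)$ by $\ep^2u(\ep x)$ replaces $H_k(x,y)$ by $\ep^{2k}H_k(\ep x,\ep y)$. We will use two classical facts. First, $H_k(x,y)=H_k(y,x)$, see for instance \cite{Moretti}. Second, $H_k(x,x)-u(x)^k/k!$ is a linear combination of products of $l<k$ derivatives of $u$ of total order $2(k-l)$.

We say that the expansion \emph{converges} if $A(x,y,t)$ has a positive radius of convergence for every $(x,y)$ in some nonempty open subset of $\cU\cap\Rset^{2n}$. By Baire's theorem, this means that
\begin{equation}\label{2.3}
\sup_E|H_k|\le C^k\qquad\text{for some cube }E\subset\cU\cap\Rset^{2n}.
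\end{equation}

An irreducible component of $\Sigma$ is \emph{characteristic} if its normal vector $\nu$ satisfies $\nu^2=0$ at all smooth points. A non-characteristic hyperplane becomes $x_1=0$ after a complex Euclidean motion. Put $x=(x_1,x')$. Following \cite{CFV}, we say that $u$ satisfies the \emph{locus conditions} on this hyperplane if, near its generic point,
\begin{equation}\label{2.4}
u=-\frac{m(m+1)}{x_1^2}+\sum_{j\ge-1}c_j(x')x_1^j,\qquad c_{-1}=c_1=\dots=c_{2m-1}=0,
\end{equation}
for a positive integer $m$, called the multiplicity. We call $u$ a \emph{locus potential} if every component of $\Sigma$ is a non-characteristic hyperplane on which \eqref{2.4} holds. The set $\Sigma$ may be empty.

\begin{Example}\label{ex2.1}
If $u=g/x_1^2$, then substitution in \eqref{2.1} gives
\begin{equation}\label{2.5}
H_k(x,y)=\frac{1}{k!\,(x_1y_1)^k}\prod_{i=0}^{k-1}\bigl(g+i(i+1)\bigr).
\end{equation}
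The series terminates if $g=-m(m+1)$ for an integer $m\ge0$, and diverges otherwise.
\end{Example}

\begin{Example}\label{ex2.2}
Let $u=f(x_1+ix_2)$. The Laplacian annihilates all functions of $x_1+ix_2$, and therefore $A=\exp\bigl(t\int_0^1u(y+\sigma(x-y))\,d\sigma\bigr)$. The expansion converges for every $f$. For complex potentials we can thus expect no general restriction on characteristic poles, or on the degree of a polynomial.
\end{Example}

\begin{Lemma}\label{le2.3}
On every compact subset of $\cU$ we have $|H_k|\le C^kk!$.
\end{Lemma}

\begin{proof}
Let $F$ be a compact convex set such that $u$ is holomorphic and bounded by $M$ on the closed $r$-neighborhood of $F$. Take $y\in F$ and apply \eqref{2.2} $k$ times, shrinking the neighborhood by $r/k$ each time. By Cauchy's inequalities, $|H_k|\le(2nk^2r^{-2}+M)^k/k!$ on $F\times F$.
\end{proof}

We also need the \emph{two-constants theorem} in the following form. Let $\cR$ be a connected complex manifold of dimension $N$, let $E$ be a cube of $\Rset^N$ in a coordinate chart, and let $F\subset\cR$ be compact. Then there are a compact set $F'\subset\cR$ and $\omega\in(0,1)$ such that
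\begin{equation}\label{2.6}
\sup_F|f|\le\bigl(\sup_E|f|\bigr)^{\omega}\bigl(\sup_{F'}|f|\bigr)^{1-\omega}
\end{equation}
for all holomorphic functions $f$ on $\cR$. This follows by applying the one-variable theorem in each coordinate, and then along chains of polydiscs.

\section{Hadamard's coefficients of locus potentials}\label{se3}

Each application of \eqref{2.2} may be expected to raise the order of the poles and to create logarithms. We show first that the locus conditions prevent this. For rational locus potentials vanishing at infinity, this follows from \cite{CFV}. The invariant space of Laurent series used below is due to Chalykh \cite{Chalykh}, see also \cite[Section 3]{CFV}.

\begin{Proposition}\label{pr3.1}
Let $u$ be a locus potential on a convex domain $\Omega\subset\Cset^n$. Let $\Theta$ be a holomorphic function on $\Omega$ whose divisor is $\Sigma$, taken with the multiplicities in \eqref{2.4}. Then $\Theta(x)\Theta(y)H_k(x,y)$ extends holomorphically to $\Omega\times\Omega$ for every $k$.
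\end{Proposition}

\begin{proof}
Fix $y\notin\Sigma$ and a smooth point $p$ of $\Sigma$. Choose coordinates as in \eqref{2.4}, and let $\cO$ be the ring of holomorphic germs at $p$. Call a Laurent series in $x_1$ \emph{admissible} if it contains only the exponents $-m,-m+2,\dots,m-2$ and exponents $\ge m$. Admissibility is preserved under multiplication by even power series. By \eqref{2.4}, it is also preserved by $\pd_1^2+u$, because $\pd_1^2-m(m+1)x_1^{-2}$ annihilates $x_1^{-m}$ and $x_1^{m+1}$.

Let $\cM$ be the space of all $B\in x_1^{-m}\cO[[t]]$ for which $e^{(2x_1y_1-x_1^2)/4t}B$ is admissible. Here the coefficient of each power of $x_1$ is a formal Laurent series in $t$. Conjugation by this exponential turns $\cT$ into the sum of $-t(\pd_1^2+u)$ and an operator which does not involve $x_1$. Hence $\cT\cM\subset\cM$.

Write $B=\sum_{i\ge-m}B_ix_1^i$ and $z=y_1/2t$. After dropping the even factor $e^{-x_1^2/4t}$, the condition $B\in\cM$ becomes
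$$\sum_{i=-m}^{l}\frac{z^{-i}B_i}{(l-i)!}=0,\qquad l=-m+1,-m+3,\dots,m-1.$$
The quotient $(l+m)!/(l-i)!$ is a monic polynomial in $l$ of degree $i+m$. Therefore the columns $i=-m,\dots,-1$ of this system have a nonzero determinant of Vandermonde type. The system is thus equivalent to relations $B_i=\sum_{j=0}^{m-1}c_{ij}t^{j-i}B_j$ for $i<0$, with constant $c_{ij}$. We draw two conclusions.
\begin{enumerate}[(a)]
\item If $B=ft^k+O(t^{k+1})$ belongs to $\cM$, then $f\in\cO$.
\item For every $f\in\cO$ and $k\ge0$, there is an element $ft^k+O(t^{k+1})$ of $\cM$.
\end{enumerate}

We prove by induction on $k$ that $H_0,\dots,H_{k-1}$ extend holomorphically to $x\in\Omega\setminus\Sigma$, and that at every smooth point of $\Sigma$ they are the first $k$ coefficients of some $B\in\cM$. For $k=1$ this follows from (b). Assume the claim for $k$, and let $f$ be the coefficient of $t^k$ in $B$. Since $\cT B=O(t^k)$, (a) shows that
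$$kf+(x-y,\nabla f)-\cL H_{k-1}\in\cO.$$
Consequently, near $p$, the integrand in \eqref{2.2} is the sum of $\pd_\sigma\bigl[\sigma^kf(y+\sigma(x-y))\bigr]$ and a holomorphic function. It has no residues at smooth points of $\Sigma$ and, by continuity in $x$, no residues at all. We can therefore compute \eqref{2.2} along any path in the complex line which stays in $\Omega\setminus\Sigma$. This extends $H_k$ to $\Omega\setminus\Sigma$, and shows that $H_k-f\in\cO$. By (b), we can correct $B$ so that $f=H_k$, which completes the induction.

The extension is holomorphic in $y$ as well. Sets of codimension two are removable, so $\Theta(x)H_k$ is holomorphic on $\Omega\times(\Omega\setminus\Sigma)$. It remains to use the symmetry of $H_k$ and to remove $\Sigma\times\Sigma$.
\end{proof}

We call $\Sigma$ a \emph{regular arrangement} if $\Sigma=\bigcup_{i=1}^N\{x:\ell_i(x)\in Z_i\}$, where the $\ell_i$ are linear forms of norm one, and the distances between distinct points of each set $Z_i\subset\Cset$ are bounded below by a positive number. Put $d_i(x)=\operatorname{dist}(\ell_i(x),Z_i)$, so that $d_\Sigma=\min_id_i$ is the distance to $\Sigma$.

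\begin{Theorem}\label{th3.2}
Let $u$ be a locus potential on $\Cset^n$ such that $\Sigma$ is a regular arrangement, and suppose that
\begin{equation}\label{3.1}
|u(x)|\le C\bigl(d_\Sigma(x)^{-2}+1+|x|^\kappa\bigr)
\end{equation}
for some $\kappa>0$. Then there is a constant $C$ such that, on every compact subset of $(\Cset^n\setminus\Sigma)^2$,
$$|H_k|\le C^k(k!)^{\frac{\kappa-2}{\kappa+2}}\qquad\text{for all sufficiently large }k.$$
In particular, if $\kappa=2$, then $A(x,y,t)$ converges in a disc $|t|<t_0$ independent of $x$ and $y$. If $\kappa<2$, it converges for all $t$.
\end{Theorem}

For the proof we need a good path of integration in \eqref{2.2}.

\begin{Lemma}\label{le3.3}
There are constants $c,C>0$, depending only on $N$, with the following property. If $\delta>0$ is sufficiently small and $d_\Sigma(x),d_\Sigma(y)\ge\delta$, then there is a path $\gamma$ from $0$ to $1$ in the closed unit disc such that $d_\Sigma(y+\sigma(x-y))\ge c\delta$ on $\gamma$, and $\int_\gamma|\sigma|^{k-1}|d\sigma|\le C/k$ for all $k\ge1$.
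\end{Lemma}

\begin{proof}
Regard $d_i$ as a function of $\sigma$. It has Lipschitz constant $b_i=|\ell_i(x-y)|$, and we may assume that $b_1\le\dots\le b_N$. The set $\{d_i<20^{-i}\delta\}$ is a union of separated discs of radius $20^{-i}\delta/b_i$, and it is empty if $b_i=0$. Start with $\gamma(r)=r$, $0\le r\le1$. For $i=1,\dots,N$ in turn, replace each maximal piece of $\gamma$ inside one of these discs by the shorter boundary arc with the same endpoints. The arc is traversed with constant speed over the same parameter interval.

Step $i$ multiplies the Lipschitz constant of $\gamma$ by at most $\pi/2$, and moves points by at most $2\cdot20^{-i}\delta/b_i$. Hence it lowers $d_j$ by at most $2\cdot20^{-i}\delta$ for $j<i$, and at the end $d_j\ge20^{-j}\delta/2$ for all $j$.

We claim that $|\gamma(r)-r|\le(1-r)/2$ throughout. If $\gamma(r)$ is moved at step $i$, then $b_i|1-\gamma(r)|\ge\delta/2$, since $d_i\ge\delta$ at $\sigma=1$. By induction, the displacement is at most $4\cdot20^{-i}|1-\gamma(r)|\le6\cdot20^{-i}(1-r)$, and summing over $i$ proves the claim. Thus $|\gamma(r)|\le(1+r)/2$, and the integral is at most $2(\pi/2)^N/k$.
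\end{proof}

\begin{proof}[Proof of Theorem~\ref{th3.2}]
By \eqref{3.1}, the multiplicities are bounded. Let $\delta$ be small, fix $y$ with $d_\Sigma(y)\ge\delta$, and set
$$\|f\|_R=\sup\{|f(x)|:|x-y|\le R,\ d_\Sigma(x)\ge\delta\}.$$
All constants below are independent of $\delta$, $R$ and $y$. We claim that if $\Theta f$ is entire, then
\begin{equation}\label{3.2}
|f(x)|\le C\|f\|_R\qquad\text{when }|x-y|\le R-C_1\delta\text{ and }d_\Sigma(x)\ge c\delta/2.
\end{equation}
Fix a unit vector $v$ with $a=\min_i|\ell_i(v)|>0$, and put $C_1=1+2N/a$. On the line $x+\zeta v$, the set $\{d_\Sigma<\delta\}$ is a union of discs of radius at most $\delta/a$. At most $N$ of them meet $|\zeta|\le C_1\delta$, so some circle $|\zeta|=r\le C_1\delta$ avoids them all. Inside this circle the line meets at most $N$ hyperplanes, at points $\zeta_j$ with $|\zeta_j|\ge c\delta/2$. The maximum principle for $f(x+\zeta v)\prod_j(\zeta-\zeta_j)^{m_j}$ gives \eqref{3.2}.

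By Proposition~\ref{pr3.1}, we can apply \eqref{3.2} to $H_{j-1}$. Cauchy's inequalities then bound $\cL H_{j-1}$ on the path in Lemma~\ref{le3.3}, and \eqref{2.2} yields
$$\|H_j\|_{R-C_2\delta}\le\frac Cj\bigl(\delta^{-2}+(|y|+R)^\kappa\bigr)\|H_{j-1}\|_R.$$
Iterate this inequality $k$ times, starting with $R=|x-y|+C_2k\delta$, where $\delta=k^{-\kappa/(\kappa+2)}$. Since $(k\delta)^\kappa=\delta^{-2}$, we get $|H_k(x,y)|\le C^kk^{2\kappa k/(\kappa+2)}/k!$ for large $k$.
\end{proof}

\section{Poles of the potential and factorial growth}\label{se4}

The purpose of this section is to prove that the locus conditions are necessary, even for a property much weaker than convergence.

\begin{Theorem}\label{th4.1}
Let $u$ be meromorphic on $\Cset^n$, and suppose that
\begin{equation}\label{4.1}
\lim_{k\to\infty}\bigl(\sup_E|H_k|/k!\bigr)^{1/k}=0
\end{equation}
for some cube $E\subset\cU\cap\Rset^{2n}$. Then every non-characteristic component of $\Sigma$ is a hyperplane on which $u$ satisfies the locus conditions. In particular, this holds if the expansion converges.
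\end{Theorem}

The idea is that \eqref{4.1} produces an exact solution of the wave equation, and that such a solution cannot grow too quickly near $\Sigma$. We use the linear Cauchy--Kovalevskaya theorem, cf.\ \cite[Section 9.4]{Hormander}, keeping track of the lower-order terms. Consider an equation
\begin{equation}\label{4.2}
\pd_s^2V=\sum_{i\le1,\ i+|\beta|\le2}a_{i\beta}\,\pd_s^i\pd_w^\beta V+F,\qquad|a_{i\beta}|\le C_0\mu^{2-i-|\beta|},
\end{equation}
where $s\in\Cset$, $w\in\Cset^n$ and $\mu\ge1$. Let $\Dset_\rho$ be the polydisc of radius $\rho$ about a fixed point $w_0$, and set
$$\|V\|_{s,\rho}=\sup_{w\in\Dset_\rho}\bigl(\mu|V|+|\pd_sV|+|\nabla_wV|\bigr)(s,w).$$

\begin{Lemma}\label{le4.2}
There are constants $c,C>0$, depending only on $C_0$ and $n$, with the following property. Let $\gamma$ be a path of length $\ell\le c\rho$ from $s_0$ to $s_1$. Suppose that $a_{i\beta}$ and $F$ are holomorphic and bounded along $\gamma\times\Dset_{2\rho}$, with $a_{i\beta}$ as in \eqref{4.2}. Then the solution of the Cauchy problem with $\|V\|_{s_0,2\rho}<\infty$ continues along $\gamma\times\Dset_\rho$, and
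$$\|V\|_{s_1,\rho}\le Ce^{C\mu\ell}\bigl(\|V\|_{s_0,2\rho}+\ell\sup|F|\bigr).$$
\end{Lemma}

\begin{proof}
The vector $Z=(\mu V,\pd_sV,\nabla_wV)$ satisfies a first-order system $\pd_sZ=\mathcal AZ+(0,F,0)$. In the supremum norms, $\mathcal A$ has norm at most $C(\eta^{-1}+\mu)$ from $\Dset_r$ to $\Dset_{r-\eta}$. Solve the system by Picard iteration. Taking $\eta=\rho/l$, we see that the $l$-th power of the integral operator has norm at most
$$\frac{\bigl(C\ell(l/\rho+\mu)\bigr)^l}{l!}\le\Bigl(\frac{2eC\ell}{\rho}\Bigr)^l+\frac{(2C\mu\ell)^l}{l!}$$
from $\Dset_{2\rho}$ to $\Dset_\rho$. Take $c=1/(4eC)$ and sum over $l$.
\end{proof}

Take a smooth point of $\Sigma$ with a non-isotropic normal. After a complex Euclidean motion, this point is the origin, and $\Sigma$ is given nearby by
\begin{equation}\label{4.3}
s=0,\qquad\text{where}\quad s=x_1-\varphi(x'),\quad\varphi(x')=O(|x'|^2).
\end{equation}
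Let $e_1=(1,0,\dots,0)$.

\begin{Proposition}\label{pr4.3}
Assume \eqref{4.1}, and let $q\ge2$ be an integer such that $s^qu$ is holomorphic at the origin. There are constants $C$ and $N$ such that
\begin{equation}\label{4.4}
|H_k(\ep X,\ep Y)|\le4^kk!\,|\ep|^{-N}\exp\bigl(C|\ep|^{1-q/2}\bigr)
\end{equation}
for all $k\ge n$, all $X,Y$ in a fixed small ball about $e_1$, and all $\ep$ in a fixed small punctured disc.
\end{Proposition}

\begin{proof}
By Lemma~\ref{le2.3} and \eqref{2.6}, condition \eqref{4.1} holds with $E$ replaced by any compact subset of $\cU$. Adding a variable on which $u$ does not depend leaves $H_k$ unchanged, so we may assume that $n=2\nu+1$. The series
\begin{equation}\label{4.5}
V(x,y,\tau)=\sum_{k\ge\nu}H_k(x,y)\,g_k(\Gamma),\qquad g_k(\Gamma)=\frac{\Gamma^{k-\nu}}{4^k(k-\nu)!},\quad\Gamma=\tau^2-(x-y)^2,
\end{equation}
defines a holomorphic function on $\cU\times\Cset$. With $g_k=0$ for $k<\nu$, we have
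$$(\pd_\tau^2-\cL_x)(H_kg_k)=g_{k-1}\bigl(kH_k+(x-y,\nabla_xH_k)\bigr)-g_k\cL_xH_k.$$
Therefore $\pd_\tau^2V=\cL_xV$, and by symmetry $\pd_\tau^2V=\cL_yV$. Near the origin, in the coordinates $s$ and $w=(x',\tau)$, the first equation has the form \eqref{4.2} with a fixed $C_0$, as long as $|u|\le\mu^2$. Let $c$ be given by Lemma~\ref{le4.2}. For $|\zeta|=1$ and small $r$, put
$$\cC_\zeta=\{x:0<|s|\le r,\ |\arg(s/\zeta)|\le\pi/4,\ |x_i|\le|s|/c\text{ for }i\ge2\}.$$
This set lies in a convex set $\{0<|x|\le Cr,\ \operatorname{Re}(x_1/\zeta)\ge|x|/C\}$, which misses $\Sigma$ when $r$ is small. Hence $\cC_\zeta\times\cC_\zeta\subset\cU$. By compactness, $V$ and its derivatives of order at most two are bounded, uniformly in $\zeta$, for $x,y\in\cC_\zeta$ with $|s(x)|,|s(y)|\ge r/2$ and $|\tau|\le4$.

Let $x\in\cC_\zeta$ and $s=s(x)$, and choose $J$ with $r/2<2^J|s|\le r$. For $j=J-1,\dots,0$, apply Lemma~\ref{le4.2} to the segment from $2^{j+1}s$ to $2^js$, with $w_0=(0,\tau)$, $\rho=2^j|s|/c$ and $\mu=C|2^js|^{-q/2}$. The total increase of the norm is at most
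$$\prod_{j<J}C\exp\bigl(C|2^js|^{1-q/2}\bigr)\le|s|^{-N}\exp\bigl(C|s|^{1-q/2}\bigr).$$
This bounds $V$ for $|s(y)|\ge r/2$ and $|\tau|\le3$. It also bounds the first derivatives of $V$ in $y$ and $\tau$, which satisfy the same equation. We can now repeat the argument in the variable $y$. After increasing $N$ and $C$, we obtain
$$|V(\ep X,\ep Y,\tau)|\le|\ep|^{-N}\exp\bigl(C|\ep|^{1-q/2}\bigr)\qquad\text{for }|\tau|\le2.$$
Cauchy's inequality for \eqref{4.5} on the circle $|\Gamma|=1$ gives \eqref{4.4}.
\end{proof}

The essential feature of \eqref{4.4} is that $N$ does not depend on $k$. This will reduce the theorem to a statement about terminating series. Let $u_0=g/x_1^2$, where $g=-m(m+1)$ and $m\ge0$ is an integer, and let $A_0$ and $\cT_0$ be the corresponding series and operator. Denote by $\delta_fA=\sum_k\delta_fH_k\,t^k$ the derivative at $\ep=0$ of the series for $u_0+\ep f$. It is the unique series without constant term, regular on the diagonal, such that
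\begin{equation}\label{4.6}
\cT_0\,\delta_fA=tfA_0.
\end{equation}

\begin{Lemma}\label{le4.4}
\begin{enumerate}[\rm(i)]
\item Let $f=x_1^j$, where $j$ is odd and $-1\le j\le2m-1$. Then $\delta_fH_k(e_1,e_1)\ne0$ for all $k>m$.
\item Let $m\ge1$ and $f=\psi(x')x_1^{-3}+bx_1^{-1}$, where $\psi$ is a nonzero quadratic form and $b\in\Cset$. Then $\delta_fA$ does not terminate.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) We may take $n=1$. The functions $R_k=(1/2)_kH_k(x,x)$, where $(\cdot)_k$ is the Pochhammer symbol, are the residues of the pseudo-differential operators $\cL^{k-1/2}$, see for instance \cite[Theorem 5.1]{I21}. Hence they satisfy the Lenard recursion \cite{GD}
$$R_{k+1}'=\tfrac14R_k'''+uR_k'+\tfrac12u'R_k.$$
By \eqref{2.5}, for $u=u_0$ we have $R_k=\pi_kx^{-2k}$, where $(-1)^k\pi_k>0$ for $k\le m$, and $\pi_k=0$ for $k>m$. By homogeneity, $\delta_fR_k=r_kx^{j+2-2k}$. Linearizing the recursion gives
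$$(l+1)r_{k+1}=-\tfrac14\,l\bigl((2m+1)^2-l^2\bigr)r_k+(2k-j/2)\pi_k,\qquad l=2k-j-1.$$
For $k=(j+1)/2$ we have $l=0$, and so $(-1)^kr_{k+1}>0$. For $(j+1)/2<k\le m$ we have $0<l\le2m$. By induction, both terms on the right then have the sign $(-1)^k$. Thus $r_{m+1}\ne0$. For $k>m$ the second term vanishes, and the coefficient of $r_k$ is nonzero because $l$ is even and positive.

(ii) Set $y'=0$. By \eqref{4.6}, $\delta_fA=\psi(x')\beta+\tilde\beta$, where the series $\beta$ and $\tilde\beta$ depend only on $x_1$, $y_1$ and $t$, and $(\cT_0+2)\beta=tx_1^{-3}A_0$. Equivalently, $\cT_0(t^2\beta)=t^3x_1^{-3}A_0$. The operator $P=t^2\pd_1+\frac12t(x_1+y_1)$ satisfies
$$[t^{-1}\cT_0,P]=x_1-2gt^2x_1^{-3}.$$
It follows that $\cT_0(PA_0+2gt^2\beta)=tx_1A_0$, and hence $\delta_{x_1}A=PA_0+2gt^2\beta$. The series $A_0$ terminates, whereas $\delta_{x_1}A$ does not, by (i) with $j=1$. Therefore $\beta$ does not terminate.
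\end{proof}

\begin{proof}[Proof of Theorem~\ref{th4.1}]
Use the coordinates \eqref{4.3} at a generic point of a non-characteristic component.

Suppose first that $u$ has a pole of order $q>2$, and let $a\ne0$ be the value of $s^qu$ at the origin. A product of $l<k$ derivatives of $u$ of total order $2(k-l)$ has a pole of order less than $qk$. Hence $\ep^{qk}H_k(\ep e_1,\ep e_1)$ is holomorphic at $\ep=0$, where it equals $a^k/k!$. Using \eqref{4.4} on the circle $|\ep|=k^{-2/(q-2)}$, we find
$$|a|^k\le C^k(k!)^2\,k^{-2qk/(q-2)}.$$
This is false for large $k$. So the pole has order at most two.

Now $u_\ep(X)=\ep^2u(\ep X)$ is holomorphic near $X=e_1$, $\ep=0$. By \eqref{4.4} with $q=2$, its Hadamard's coefficients satisfy
\begin{equation}\label{4.7}
\ep^{2k}H_k(\ep X,\ep Y)=O(\ep^{2k-N})\qquad\text{for }k\ge n.
\end{equation}
Thus \emph{the coefficient of each power of $\ep$ in the expansion for $u_\ep$ terminates}. At $\ep=0$ the potential is $g/X_1^2$, and Example~\ref{ex2.1} shows that $g=-m(m+1)$ for an integer $m\ge0$. This applies at all nearby points of $\Sigma$, with the same $m$ by continuity. Therefore
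$$u=g\,\frac{1+(\nabla\varphi)^2}{s^2}+\frac{b(x')}{s}+O(1).$$
If $\varphi_2$ is the quadratic part of $\varphi$, then
$$u_\ep=gX_1^{-2}+\ep f+O(\ep^2),\qquad f=2g\varphi_2(X')X_1^{-3}+b(0)X_1^{-1},$$
and $\delta_fA$ must terminate. If $m=0$, Lemma~\ref{le4.4}(i) gives $b(0)=0$. The same would hold at all nearby points, and $u$ would have no pole. Hence $m\ge1$, and Lemma~\ref{le4.4}(ii) gives $\varphi_2=0$. This too holds at all nearby points. The second fundamental form of the component therefore vanishes, and the component is the hyperplane $x_1=0$.

Finally, expand $u$ in powers of $x_1$ as in \eqref{2.4}. Suppose that $c_j\not\equiv0$ for some odd $j\le2m-1$. Take the smallest such $j$, and choose the origin so that $c_j(0)\ne0$. Remove from $u$ all odd terms of degree at most $2m-1$. The result $\tilde u$ is a locus potential in a small ball, and
$$u_\ep=\tilde u_\ep+\ep^{j+2}c_j(0)X_1^j+O(\ep^{j+3}).$$
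Its Hadamard's coefficients $\tilde H_k$ therefore satisfy
$$\ep^{2k}(H_k-\tilde H_k)(\ep e_1,\ep e_1)=\ep^{j+2}c_j(0)\,\delta_{x_1^j}H_k(e_1,e_1)+O(\ep^{j+3}).$$
By \eqref{4.7} and Proposition~\ref{pr3.1}, the left-hand side is $O(\ep^{2k-N-2m})$. For large $k$ this contradicts Lemma~\ref{le4.4}(i).
\end{proof}

\section{Convergent heat kernel expansions}\label{se5}

We can now classify the potentials with convergent expansions. We begin with the periodic case, where there is no question of growth at infinity.

\begin{Theorem}\label{th5.1}
Let $u$ be a meromorphic function on $\Cset^n$ which is periodic with respect to a lattice $\Lambda$ of rank $2n$. Suppose that $\Sigma$ has no characteristic components. The following conditions are equivalent.
\begin{enumerate}[\rm(i)]
\item The heat kernel expansion converges.
\item The series $A(x,y,t)$ converges for all $x,y\notin\Sigma$ and all $t\in\Cset$.
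\item The function $u$ is a locus potential.
\end{enumerate}
\end{Theorem}

In (ii), here and below, it is part of the statement that the coefficients $H_k$ extend holomorphically to $(\Cset^n\setminus\Sigma)^2$.

\begin{proof}
Clearly (ii) implies (i), and (i) implies (iii) by Theorem~\ref{th4.1}. Assume (iii). The set $\Sigma$ is a locally finite, $\Lambda$-invariant union of hyperplanes. Hence these hyperplanes form finitely many orbits, and $\ell(\Lambda)$ is discrete for each hyperplane $\ell(x)=z$ in $\Sigma$. Thus $\Sigma$ is a regular arrangement. Near any point, subtracting from $u$ the leading terms in \eqref{2.4} leaves a function which is holomorphic outside a set of codimension two, and hence holomorphic. By compactness of $\Cset^n/\Lambda$, we get $|u|\le C(d_\Sigma^{-2}+1)$. Theorem~\ref{th3.2} with $\kappa=1$ gives (ii).
\end{proof}

\begin{Theorem}\label{th5.2}
Let $u$ be a rational function on $\Cset^n$. If $n\ge2$, suppose that $u$ has real coefficients and that $\Sigma$ has no characteristic components. The following conditions are equivalent.
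\begin{enumerate}[\rm(i)]
\item The heat kernel expansion converges.
\item There is $t_0>0$ such that $A(x,y,t)$ converges for all $x,y\notin\Sigma$ and $|t|<t_0$.
\item The function $u$ is a locus potential of the form
\begin{equation}\label{5.1}
u(x)=Q(x)-\sum_{i}\frac{m_i(m_i+1)(\alpha_i,\alpha_i)}{\bigl((\alpha_i,x)+a_i\bigr)^2},
\end{equation}
where $Q$ is a polynomial of degree at most two.
\end{enumerate}
\end{Theorem}

\begin{proof}[Proof of the implications {\rm(iii)$\Rightarrow$(ii)$\Rightarrow$(i)}]
Apply Theorem~\ref{th3.2} with $\kappa=2$ for the first implication. The second one is obvious.
\end{proof}

For the remaining implication we need a fact from classical mechanics. Let $U$ be a real homogeneous polynomial of degree $d\ge3$ whose maximum on the real unit sphere equals $1$. Consider the complex trajectories
\begin{equation}\label{5.2}
\ddot X=-2\nabla U(X),\qquad X(0)=Y,\quad\dot X(0)=p,
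\end{equation}
where the dot is the derivative in the time $T$, and put $J=\det(\pd X/\pd p)$. The next lemma says that they form a non-characteristic caustic.

\begin{Lemma}\label{le5.3}
Let $\Sigma_\infty$ be a finite union of hyperplanes through the origin. After a real rotation, there are $Y\notin\Sigma_\infty$, $p_0$ and $T_0\ne0$ with the following properties.
\begin{enumerate}[\rm(i)]
\item For $p$ near $p_0$, the solution of \eqref{5.2} is holomorphic in a fixed convex neighborhood of $[0,T_0]$, and $X(p_0,T_0)\notin\Sigma_\infty$.
\item At $(p_0,T_0)$ we have $J=0$ and $\pd_TJ\ne0$.
\item There are coordinates $(z,w)$ near $(p_0,T_0)$, with $w=(X',T)$ and $z(p_0,T_0)=0$, in which
$$X_1=\varphi(w)+z^r,\qquad r\ge2,\qquad1+(\nabla_{X'}\varphi)^2\ne0.$$
\end{enumerate}
\end{Lemma}

\begin{proof}
We may assume that the maximum is attained at $e_1$. Then $\nabla U(e_1)=de_1$, and we may also assume that the Hessian at $e_1$ is diagonal. Its entries satisfy $\lambda_1=d(d-1)$ and $\lambda_i\le d$ for $i\ge2$. There are trajectories $X=\xi(T)e_1$ with $\ddot\xi=-2d\xi^{d-1}$, and the variational equations along them are
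\begin{equation}\label{5.3}
\ddot\eta_i+2\lambda_i\xi^{d-2}\eta_i=0.
\end{equation}
Take a real solution $\xi$ which leaves $0$ with positive velocity. It stays positive until it returns to $0$, and it solves \eqref{5.3} with $\lambda_i$ replaced by $d$. Since $\lambda_1>d\ge\lambda_i$ for $i\ge2$, Sturm's comparison theorem shows that the open interval between these zeros contains a pair of conjugate points for $i=1$, and no such pair for $i\ge2$. Shift the time so that the pair is $0,T_*$, and put $y_*=\xi(0)$, $p_*=\dot\xi(0)$, $x_*=\xi(T_*)>0$. At the base point $(Y,p,T)=(y_*e_1,p_*e_1,T_*)$, the matrix $\pd X/\pd p$ is diagonal. Its first entry has a simple zero in $T$, and its other entries are nonzero.

Near the base point we can therefore use $(p_1,w)$ in place of $(p,T)$, and write $X_1=G(p_1,w;Y)$. The function $\pd G/\pd p_1$ differs from $J$ by a nonvanishing factor, and $\nabla_{X'}G=0$ at the base point.

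We claim that $G$ is not constant in $p_1$ when $w$ and $Y$ take their base values. Otherwise, all solutions $\xi$ with $\xi(0)=y_*$ and $\dot\xi(0)=p_1$ near $p_*$ satisfy $\xi(T_*)=x_*$. Then $\eta=\pd\xi/\pd p_1$ vanishes at $0$ and at $T_*$. Put $\theta=(d-2)/2$ and $v=\dot\xi(T_*)$. By translation invariance and scaling, $\dot\xi$ and $\xi+\theta T\dot\xi$ solve \eqref{5.3} with $i=1$. Their Wronskians with $\eta$ are constant, which gives
$$p_1=v\,\dot\eta(T_*),\qquad y_*=(x_*+\theta T_*v)\,\dot\eta(T_*).$$
Hence $v^2(y_*-\theta T_*p_1)^2=p_1^2x_*^2$. By conservation of energy, $v^2-p_1^2$ does not depend on $p_1$. The left-hand side is thus a polynomial of degree four in $p_1$, which is impossible.

Fix $Y\notin\Sigma_\infty$ close to $y_*e_1$. By the claim and the Weierstrass preparation theorem, $\pd G/\pd p_1$ has zeros near $p_*$ for every $w$ near its base value. Near a generic such $w_0$, these zeros are holomorphic in $w$ and have constant multiplicities. Taking one of them, we get $G=\varphi(w)+z^r$ with $r\ge2$. On this zero, $\nabla_{X'}\varphi=\nabla_{X'}G$ is small, which proves (iii). Property (ii) holds by continuity. Finally, the hyperplanes of $\Sigma_\infty$ which pass through $x_*e_1$ are given by equations in $X'$ alone, and a generic $w_0$ avoids them.
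\end{proof}

\begin{proof}[Proof of the implication {\rm(i)$\Rightarrow$(iii)} in Theorem~\ref{th5.2}]
By Theorem~\ref{th4.1}, $u$ is a locus potential. After subtracting the leading terms in \eqref{2.4}, we are left with a rational function without poles. So $u$ has the form \eqref{5.1} for some polynomial $Q$. Suppose that $d=\deg Q\ge3$. We will show that convergence forces the classical action to be single-valued around the caustic in Lemma~\ref{le5.3}.

\emph{Step 1: convergence on all compact sets.} Let $\Theta=\prod_i((\alpha_i,x)+a_i)^{m_i}$. By Proposition~\ref{pr3.1}, $\Theta(x)\Theta(y)H_k$ is entire. It is a polynomial in $x$ of degree at most $\deg\Theta+dk$. Indeed, if this holds for $k-1$, then \eqref{2.2} gives $H_k=O(|x|^{dk})$ on a generic line through $y$. By symmetry, the same bound holds for the degree in $y$. A polynomial of degree $l$ which is bounded by $1$ on a fixed real cube is bounded by $C^l$ on any fixed compact set, by Bernstein's inequality. Hence \eqref{2.3} implies that $|H_k|\le C^k$ on every compact subset of $\cU$.

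\emph{Step 2: semiclassical scaling.} The leading homogeneous part $Q_d$ of $Q$ is a multiple of a real polynomial. Choose $a\in\Cset$ so that $U=a^2Q_d$ is real and has maximum $1$ on the unit sphere. Put $D=d+2$ and
$$x=\frac X{\ep^2},\quad y=\frac Y{\ep^2},\quad t=a\ep^{d-2}T,\quad h=a\ep^{D},\quad U_\ep(X)=a^2\ep^{2d}u(X/\ep^2).$$
The heat equation becomes
\begin{equation}\label{5.4}
h\pd_TK=h^2\Delta_XK+U_\ep K.
\end{equation}
Outside $\Sigma_\infty=\bigcup_i\{(\alpha_i,X)=0\}$, the function $U_\ep$ is holomorphic at $\ep=0$, and $U_0=U$. Take $Y$, $p_0$ and $T_0$ from Lemma~\ref{le5.3}. From now on, $X$ and $J$ refer to \eqref{5.2} with $U_\ep$ in place of $U$, and $S=\int_0^T(\frac14\dot X^2-U_\ep(X))\,dT$ is the action. Where $J\ne0$, we can regard $S$ as a function of $(X,T)$, and
$$\pd_TS+(\nabla S)^2+U_\ep=0,\qquad\dot X=2\nabla S,\qquad\dot J=2J\Delta S.$$
Consequently, $K=e^{-S/h}J^{-1/2}b$ solves \eqref{5.4} if and only if, in the coordinates $(p,T)$,
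\begin{equation}\label{5.5}
\pd_Tb=h\cD b,\qquad\cD=J^{1/2}\Delta_XJ^{-1/2}.
\end{equation}
Here $\cD$ is a second-order operator in $p$ whose coefficients are holomorphic in $(p,T,\ep)$.

\emph{Step 3: the amplitude is holomorphic in $\ep$ for small $T$.} By the implicit function theorem, the short trajectory from $Y$ to a nearby point $X$ differs from uniform motion by $O(T^2)$. Hence $S=(X-Y)^2/4T+W$, where $W=O(T)$ is holomorphic in $(X,T,\ep)$ near $(Y,0,0)$. The series $\hat A=e^{W/h}A=1+\sum_{k\ge1}\hat A_kT^k$ satisfies
$$T\pd_T\hat A+(X-Y,\nabla\hat A)=T\bigl(h\Delta\hat A-2(\nabla W,\nabla\hat A)-\hat A\,\Delta W\bigr).$$
No negative powers of $\ep$ appear here. Solving recursively as in \eqref{2.2}, we see that all $\hat A_k$ are holomorphic for $X$ in a fixed ball about $Y$ and $\ep$ in a fixed disc $|\ep|\le\ep_0$. By Step~1, $|\hat A_k|\le C^k$ on the circle $|\ep|=\ep_0$. By the maximum principle, the same bound holds in the disc. Thus $b=(J/T^n)^{1/2}\hat A$ is a solution of \eqref{5.5} which is holomorphic near $(p,T,\ep)=(p_0,0,0)$. Write $b=\sum_jb_j(p,T)\ep^j$. Since $b=1$ at $T=0$, equation \eqref{5.5} gives $b_0=1$. Moreover, $|b_j|\le C^j$ near $(p_0,T_1)$, for a fixed small $T_1\ne0$.

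\emph{Step 4: continuation to the caustic.} At $\ep=0$, the set $J=0$ is a graph $T=\vartheta(p)$ near $(p_0,T_0)$. Join $T_1$ to a point close to $T_0$ by a path along which the trajectory with $p=p_0$, $\ep=0$ satisfies $J\ne0$ and $X\notin\Sigma_\infty$. This is possible because these conditions exclude a discrete set of times. For small $r_2$ and still smaller $r_1$, take the product of $|p-p_0|<r_1$ with a thin neighborhood of this path. Attach to its end the universal cover of
$$\{(p,T):|p-p_0|<r_1,\ 0<|T-\vartheta(p)|<r_2\},$$
and call the resulting connected manifold $\cR$. Every point of $\cR$ is reached from a point $(p,T_1)$ by varying $T$ only. Hence \eqref{5.5}, expanded in powers of $\ep$, continues all $b_j$ holomorphically to $\cR$.

Near a given point of $\cR$ we have, as formal series in $\ep$,
$$b=\sum_{l\ge0}h^l\beta_l,\qquad\beta_0=b|_{T=T_1},\quad\beta_l=\int_{T_1}^T\cD\beta_{l-1}\,dT,$$
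where the path of integration can be taken independent of $p$. Cauchy's inequalities on $l$ nested polydiscs in $p$ give $|\beta_l|\le C(Cl^2)^l/l!$, uniformly for small $\ep$. Since $h=a\ep^D$, we conclude that $|b_j|\le C^j(j!)^{1/D}$ locally on $\cR$. Together with Step~3 and \eqref{2.6}, this shows that on every compact subset of $\cR$
\begin{equation}\label{5.6}
|b_j|\le C^j(j!)^\sigma\qquad\text{for some }\sigma\in[0,1/D).
\end{equation}

Let $N=\lceil|\ep|^{-D}\rceil$ and $b^N=\sum_{j<N}b_j\ep^j$. By \eqref{5.6}, the $j$-th term is at most $(C|\ep|^{1-D\sigma})^j$, so $b^N\to1$ as $\ep\to0$. For fixed $N$, the function $(\pd_T-h\cD)b^N$ vanishes to order $N$ at $\ep=0$, and it is bounded by $C^N(N!)^\sigma$ on a fixed disc in $\ep$. By the Schwarz lemma, for our choice of $N$ it is at most $(C|\ep|^{1-D\sigma})^N$. Call a quantity \emph{negligible} if it is $O(e^{-M/|h|})$ for every $M$. We have shown that
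$$K^N=e^{-S/h}J^{-1/2}b^N$$
solves \eqref{5.4} with a negligible error on compact subsets of $\cR$.

\emph{Step 5: going around the caustic.} Put $s=X_1-\varphi(w)$. By Lemma~\ref{le5.3}(i) and (iii), equation \eqref{5.4} has the form \eqref{4.2} in a full neighborhood of $s=0$, $w=w_0$, with $\mu=1/|h|$ and with $C_0$ independent of $\ep$. Fix a small $\rho$, and then any sufficiently small $s_0>0$ with $2\pi s_0\le c\rho$. For small $\ep$, the inverse function theorem lets us regard $K^N$ as a holomorphic function of $(s,w)$ along one turn of the circle $|s|=s_0$, for $w\in\Dset_{4\rho}$.

Let $K$ be the exact solution of \eqref{5.4} with the same Cauchy data as $K^N$ at $s=s_0$. By Lemma~\ref{le4.2}, it is holomorphic on $\{|s|<2s_0\}\times\Dset_{2\rho}$. Applied to $K^N-K$ along the circle, the same lemma shows that this difference is negligible at the end of the turn. Since $K$ is single-valued, the values of $K^N$ at $(s_0,w)$ before and after the turn differ by a negligible quantity for $w\in\Dset_\rho$.

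The moduli of these two values are $\exp(-\operatorname{Re}(S_\pm/h)+o(1/|h|))$, where $S_\pm$ are the corresponding values of the action at $\ep=0$. The argument of $h$ is arbitrary, and so $S_+=S_-$. As this holds for all small $s_0$ and all $w\in\Dset_\rho$, the action at $\ep=0$ is invariant under $z\mapsto e^{2\pi i/r}z$. But $\dot X=2\nabla S$. Hence the trajectories labeled by $(z,w)$ and $(e^{2\pi i/r}z,w)$ have the same position and velocity at time $T$, and so they have the same $p$. This contradicts the fact that $(z,w)$ are coordinates.
\end{proof}

\begin{Corollary}\label{co5.4}
A real polynomial potential on $\Rset^n$ has a convergent heat kernel expansion if and only if its degree is at most two.
\end{Corollary}

\begin{Remark}
There are three types of behavior for the potentials in Theorem~\ref{th5.2}. If $u$ is not a locus potential, then the growth of $H_k$ is factorial, in the sense that \eqref{4.1} fails on every cube. If $u$ is a locus potential with $d=\deg Q\ge3$, then the series diverges, but $|H_k|\le C^k(k!)^{(d-2)/(d+2)}$ by Theorem~\ref{th3.2}. In the remaining case it converges.
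\end{Remark}

\section{Explicit examples}\label{se6}

\begin{Example}[Rational potentials on the line]
Let $n=1$, and let $x_i$ be the poles of \eqref{5.1}. Multiplying the condition $c_1=0$ at $x_i$ by $m_i(m_i+1)$ and summing gives $\sum_im_i(m_i+1)Q'(x_i)=0$. Thus there are no poles if $\deg Q=1$. The locus potentials with constant $Q$ were described by Duistermaat and Gr\"unbaum \cite{DG}, and those with quadratic $Q$ by Oblomkov \cite{Oblomkov}. They are exactly the potentials obtained from constant and quadratic ones, respectively, by finitely many Darboux transformations with rational coefficients. By Theorem~\ref{th5.2}, these two families and the linear functions exhaust the rational potentials with convergent expansions. The radius of convergence can be finite: for $u=-x^2$, Mehler's formula gives $A(0,0,t)=(2t/\sinh2t)^{1/2}$.
\end{Example}

\begin{Example}[The P\"oschl--Teller potential]
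Let $u=m(m+1)/\cosh^2x$ with $m\in\Cset$. This function is even about each of its poles $x_0$, and its leading term there is $-m(m+1)/(x-x_0)^2$. By Theorem~\ref{th3.2}, the series is entire in $t$ when $m$ is an integer, which recovers Slobodenyuk's example \cite{S2}. By Theorem~\ref{th4.1}, it diverges factorially for all other $m$.
\end{Example}

\begin{Example}[Smooth real potentials]
The potential $u=g/(1+x^2)^l$, where $g\ne0$ is real and $l$ is a positive integer, is bounded and analytic on $\Rset^n$. For $n\ge2$ its polar set is a non-characteristic irreducible quadric. By Theorem~\ref{th4.1}, the expansion diverges factorially for all such $g$ and $l$.
\end{Example}

We end with the many-body problem on the line.

\begin{Proposition}
Let $n\ge3$ and $u=\sum_{i<j}v(x_i-x_j)$, where $v$ is an even function which is either real rational or elliptic. The heat kernel expansion converges if and only if
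$$v(x)=-\frac{2m(m+1)}{x^2}+ax^2+b\qquad\text{or}\qquad v(x)=-2m(m+1)\wp(x)+b,$$
respectively. Here $m\ge0$ is an integer, $a$ and $b$ are constants, and $\wp$ is the Weierstrass function of some lattice.
\end{Proposition}

\begin{proof}
For the listed functions, $u$ has the correct leading term on each polar hyperplane and is invariant under the reflection in it. Hence $u$ is a locus potential, and Theorems~\ref{th5.1} and \ref{th5.2} give convergence.

Conversely, suppose that the expansion converges, and let $z$ be a pole of $v$. The condition $c_1=0$ on the hyperplane $x_1-x_2=z$ says that
$$\sum_{j\ge3}\bigl(v'(x_2+z-x_j)-v'(x_2-x_j)\bigr)$$
is constant. Differentiating in $x_3$, we see that $z$ is a period of $v''$. If $v$ is rational, this forces $z=0$, and Theorem~\ref{th5.2} gives the first formula. If $v$ is elliptic and nonconstant, it follows that the poles of $v$ are exactly the periods of $v''$. Let $\wp$ be the Weierstrass function of this lattice. By \eqref{2.4}, the elliptic function $v+2m(m+1)\wp$ has no poles, and so it is constant.
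\end{proof}

\end{document}
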